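# Reversal of photon helicity by gravitational waves through vacuum polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Fan proposed that a gravitational wave (GW) reverses photon helicity with an amplitude of the order of the strain $h$. We determine this amplitude in quantum electrodynamics for a photon crossing a plane GW at any angle. The proposed amplitude coincides with a distortion of the coordinate basis, and the physical reversal comes from vacuum polarization. At every order in the fine-structure constant $\alpha$, a lasting reversal by a burst requires an odd number of gravitons, at least three. We obtain the one-loop three-graviton amplitude at all photon energies. We then sum over the number of gravitons and find the amplitude $(\alpha/12\pi)\,\Phi\,\delta h$, with an error bound that is uniform in energy. Here $\delta h$ is the flux-weighted mean strain, measured from the midpoint of its initial and final values, and $\Phi$ is an explicit universal function that tends to one at high energy. The lasting reversal is then linear in the strain, although its perturbation series starts at third order. A correlated breathing mode makes it independent of the overall strain amplitude.

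---

*Introduction.*—The chirality of light is carried by its helicity, and chiroptical effects use it to probe the handedness of matter [1]. Whether a scatterer can exchange the two helicities is decided by a symmetry: helicity is conserved whenever the scatterer respects electric–magnetic duality [2].

GWs are also handed, with helicity $\pm2$, which is the amount needed to reverse the spin of a photon. Wu and Fan [3] proposed a gravitational chiroptical effect on this basis. They obtained a reversal amplitude of first order in the strain, with selection rules that depend on the angle of incidence, and suggested extending it to non-tensor polarizations. However, the Maxwell equations are duality invariant in every metric, and classical gravitational scattering conserves photon helicity [4,5]. A reversal in vacuum must therefore have another origin.

The electron loop breaks duality. Its gravitational vertex was computed in Ref. [6], and Drummond and Hathrell derived the resulting low-energy birefringence [7]. The work closest to ours is that of Hollowood, Shore and Stanley [8,9]. They expressed the one-loop refractive index at all frequencies through geodesic deviation, and evaluated it for a weak GW to first order in the strain. Hollowood and Shore also found the phase shifts across a shock wave at all energies [10]. These results do not give the helicity reversal left behind by a weak burst: the first-order effect integrates to zero, and a burst lacks the first-order velocity kick of a shock. To our knowledge, this amplitude has not been computed.

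In this study we compute it. The main results are the three-graviton amplitude (8), the uniform formula (12), and its breathing-mode counterpart (14). We use the light-front approach to helicity flip developed for laser and gluon backgrounds [11,12]. The GW is a prescribed classical field, $c=\hbar=1$, and $m$ is the electron mass. Detailed derivations are in the Supplemental Material (SM) below.

*Photon states in GWs.*—Consider the exact plane wave

$$
ds^2=-2\,du\,dv+\mathbf x\cdot H(u)\mathbf x\;du^2+d\mathbf x^2 , \tag{1}
$$

where $u$ is retarded time and $H$ is a symmetric $2\times2$ matrix that vanishes outside $0\le u\le T$. In vacuum general relativity $H$ is traceless. A photon of frequency $\omega$, incident at an angle $\theta\neq0$ to the GW, has the conserved light-front momentum $p=\omega(1-\cos\theta)$.

We orient the transverse axes so that $\mathbf e_\sigma=(1,i\sigma)/\sqrt2$ describes photon helicity $\sigma=\pm1$, and set $\psi=\mathbf e_+\cdot H\mathbf e_+$. By a *burst* we mean a wave with

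$$
\psi=\tfrac12\ddot h,\qquad h=h_i\ \ (u\le0),\qquad h=h_f\ \ (u\ge T), \tag{2}
$$

so that $\int\psi\,du=0$. To first order, $h=h_+-ih_\times$ is the usual transverse-traceless strain. Displacement memory, $h_f\ne h_i$, is allowed. For weak waves we take $h$ to be $\epsilon$ times a fixed nonconstant profile with bounded second derivative.

In light-front gauge, the only effect of the GW on the QED Hamiltonian is a potential $-\frac12p_i\,\mathbf x_i\cdot H\mathbf x_i$ for each quantum (SM A). Because this potential is harmonic, the center of momentum $\mathbf X=\sum_ip_i\mathbf x_i/p$ separates exactly, as in Kohn's theorem [13]:

$$
P^-=\Big[\frac{\mathbf P^2}{2p}-\frac p2\,\mathbf X\cdot H\mathbf X\Big]+\Big[\frac{\mathcal M^2}{2p}-\frac12\sum_ip_i\,\mathbf r_i\cdot H\mathbf r_i\Big]. \tag{3}
$$

Here $\mathbf r_i=\mathbf x_i-\mathbf X$, and $\mathcal M^2$ is the interacting mass operator of flat-space QED. The two brackets commute. A photon with transverse wave function $\chi$ therefore evolves as

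$$
|\chi,\sigma\rangle\to\sum_{\sigma'}S_{\sigma\to\sigma'}\,|U\chi,\sigma'\rangle+\text{multiparticle states}. \tag{4}
$$

The operator $U$, generated by the first bracket, describes deflection and focusing and does not act on helicity. The matrix $S_{\sigma\to\sigma'}$ depends on the photon only through $p$. We study $S\equiv S_{+\to-}$. By reflection symmetry, $S_{-\to+}$ follows from $\psi\to\bar\psi$.

*Frame distortion and selection rules.*—For $\alpha=0$ the second bracket of Eq. (3) vanishes on one-photon states. Hence $S=0$ for every strain and wavelength, as duality requires.

The amplitude of Ref. [3] has a different meaning. That work takes light along the third axis and a GW with $h_{11}=A_+\cos^2\theta$, $h_{22}=-A_+$ and $h_{12}=A_\times\cos\theta$. Its factor $f(t)$ is one minus the GW phase factor along the ray. Its amplitude can thus be rewritten as

$$
\frac{f(t)}8\big[A_+(3+\cos2\theta)+4i\sigma A_\times\cos\theta\big]=-\tfrac12\,\Delta\big(e^i_\sigma h_{ij}e^j_\sigma\big), \tag{5}
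$$

where $\Delta$ is the change along the ray. Now take a vector that stays exactly circular in the local orthonormal frame. Its coordinate components are $e^i_\sigma-\frac12h_{ij}e^j_\sigma$, and their projection on $\mathbf e_{-\sigma}$ is $-\frac12e^i_\sigma h_{ij}e^j_\sigma$. Equation (5) is precisely the change of this projection. A local polarimeter does not register it.

The physical selection rules follow from Eq. (3), order by order in $\alpha$ and $\psi$. A transverse rotation by $\varphi$ multiplies both $\psi$ and $S$ by $e^{2i\varphi}$, so every term of $S$ contains $n+1$ factors of $\psi$ and $n$ factors of $\bar\psi$. Invariance under translations of $u$ requires their frequencies to sum to zero. Three rules result.

(i) The one-graviton coupling involves $\psi$ alone, whose positive-frequency part has helicity $+2$. A photon of helicity $\sigma$ therefore couples to absorption of helicity $2\sigma$, or emission of helicity $-2\sigma$, at every angle. The rule of Ref. [3] agrees with this at $\theta=\pi$.

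(ii) The linear term of $S$ is proportional to $\int\psi\,du=0$, and all even terms vanish. A lasting reversal needs at least three gravitons.

(iii) A strictly monochromatic wave has no bulk reversal rate at any order, since an odd number of frequencies $\pm\nu$ cannot sum to zero.

*Vacuum-polarization chiroptical effect.*—At order $\alpha$ the photon splits at time $u'$ into a pair with momentum fractions $z$ and $1-z$, which recombines at time $u$. Define

$$
t=u-u',\qquad M=\frac{m^2}{2pz(1-z)} .
$$

Let $B(u,u')$ solve the geodesic deviation equation $\partial_u^2B=HB$, with $B=0$ and $\partial_uB=1$ at $u=u'$, and let $b=\mathbf e_+\cdot B\mathbf e_+$. To all orders in the strain (SM A),

$$
S=\frac\alpha\pi\int_0^1dz\,z(1-z)\iint_{u>u'}du\,du'\;e^{-iMt}F,\qquad F=\frac{b}{(\det B)^{3/2}} . \tag{6}
$$

This is the helicity-flip counterpart of the refractive-index formula of Refs. [8,9], and it serves as our starting point.

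At first order, $F^{(1)}=\int_0^1\xi(1-\xi)\,\psi(u'+\xi t)\,d\xi$, which gives

$$
S^{(1)}=-\frac{i\alpha p}{90\pi m^2}\int\psi\,du . \tag{7}
$$

This agrees with the Drummond–Hathrell term $(\alpha/360\pi m^2)R_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}$ in the Lagrangian [7], written in our signature. It vanishes for a burst.

The first surviving term is cubic. Let $\tilde h(\nu)=-2\nu^{-2}\int\psi\,e^{i\nu u}du$ be the strain spectrum, and set $\nu_3=-\nu_1-\nu_2$. For every photon energy (SM B),

$$
\begin{aligned}
S^{(3)}={}&\frac{i\alpha p}{4\pi m^2}\int\frac{d\nu_1d\nu_2}{(2\pi)^2}\,\tilde h(\nu_1)\tilde h(\nu_2)\tilde h^*(\nu_1+\nu_2)\\
&\times\sum_{j=1}^3\int_0^1dz\,z^2(1-z)^2\int_0^1d\xi\,\frac{\xi^2\nu_j^2R_j(\xi)}{(M-i0)^2-\xi^2\nu_j^2},
\end{aligned} \tag{8}
$$

where

$$
\begin{aligned}
R_1&=\xi(1-\xi)\Big[\nu_2(\nu_2+3\nu_3)\,\xi-\frac{\nu_1\nu_3^2}{\nu_2}(1-\xi)-\frac{\nu_1^4}{\nu_2\nu_3}\,\xi(1-\xi)\Big],\\
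R_2&=R_1\big|_{\nu_1\leftrightarrow\nu_2},\qquad R_3=\frac{\nu_3^4}{\nu_1\nu_2}\,\xi(1-\xi)^3 .
\end{aligned} \tag{9}
$$

The photon thus measures the bispectrum of the wave. The kernel acquires an absorptive part at the pair threshold $p|\nu_j|=2m^2$. Far below threshold, for a smooth profile,

$$
S^{(3)}\simeq-\frac{4i\alpha}{21021\pi}\,\frac{p^5}{m^{10}}\int|\psi|^2\psi\,du . \tag{10}
$$

Far above threshold, Eq. (8) grows linearly with $p$, and the expansion in the number of gravitons fails. The reason is that the pair outlives the burst long enough to be focused by it. To sum the series, define

$$
\mathcal E=\frac14\int|\dot h|^2du,\qquad \delta h=\frac{\int h\,|\dot h|^2du}{\int|\dot h|^2du}-\frac{h_i+h_f}{2},\qquad \kappa=\frac{p\,\mathcal E}{m^2}. \tag{11}
$$

The quantity $\mathcal E$ is the known second-order focusing power of the burst [14], equal to $4\pi G$ times its energy per unit area. The quantity $\delta h$ is unchanged by the gauge freedom $h\to h+\text{const}$.

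Our main result is that the one-loop amplitude of a weak burst is

$$
\boxed{\;S=\frac{\alpha}{12\pi}\,\Phi(\kappa)\,\delta h+O\!\big(\alpha\,\epsilon^3\ln\epsilon^{-1}\big)\;} \tag{12}
$$

with an error bound that depends on the profile but **not on $p$ or $m$** (SM C). The function $\Phi$ is the same for all waveforms:

$$
\Phi(\kappa)=1-12\int_0^1dz\,z(1-z)\int_0^\infty d\rho\,\rho^2K_0(\rho)K_1(\rho)\,e^{-i\kappa z(1-z)\rho^2/2}, \tag{13}
$$

where $K_0$ and $K_1$ are modified Bessel functions. It satisfies $|1-\Phi|\le1$, behaves as $2i\kappa/15$ for small $\kappa$, and tends to $1$ as $\kappa\to\infty$.

At small $\kappa$, the leading term of Eq. (12) matches the high-energy limit of Eq. (8). At large $\kappa$, the reversal probability approaches $(\alpha/12\pi)^2|\delta h|^2$. It is then independent of the photon energy, the angle, the electron mass and the duration of the burst. For example, the pulse $h=h_0\sin^2(\pi u/T)$ gives $S\to\alpha h_0/24\pi$.

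This limit is linear in the strain because $\delta h$ is a ratio. After the burst, test particles have relative velocities with an isotropic part of order $\epsilon^2$ and an astigmatic part of order $\epsilon^3$, and $\delta h$ is their quotient. Accordingly, if Eq. (2) is relaxed to allow $\int\psi\,du=O(\epsilon^3)$, Eq. (12) holds with $\delta h$ replaced by $\delta h-\mathcal E^{-1}\int\psi\,du$.

Finally, suppose that the burst also contains a breathing mode $h_b$ of order $\epsilon$, so that $\operatorname{tr}H=\ddot h_b$. Equation (6) still applies, but the astigmatism now starts at second order. For $|\gamma|<1$ we find (SM D)

$$
\lim_{p\to\infty}S=\frac{\alpha}{6\pi}\,\frac{\gamma}{1+\sqrt{1-|\gamma|^2}}+O\!\big(\alpha\,\epsilon\ln\epsilon^{-1}\big),\qquad
\gamma=\frac{2\int\dot h_b\,\dot h\,du}{\int(\dot h_b^2+|\dot h|^2)\,du}. \tag{14}
$$

The leading term is independent of the overall strain amplitude. It measures the correlation between the scalar and tensor modes, and it vanishes in general relativity.

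*Conclusion.*—We have determined the lasting reversal of photon helicity by a weak plane GW burst at one loop. It begins with three gravitons and saturates at $\alpha\,\delta h/12\pi$ at high energy. A permanent chiroptical effect of first order in the strain therefore exists, but it comes from vacuum polarization and is nonperturbative in the wave.

The effect is not observable with known sources. Take the parameters of Ref. [3]: $h\sim10^{-21}$, a 10 Hz wave, 700 nm light and $\theta=\pi/3$. Even the transient amplitude inside the wave, $\alpha p|\dot h|/180\pi m^2$, is of order $10^{-51}$, thirty orders of magnitude below Eq. (5). The plateau requires $p\gg m^2/\mathcal E$, far beyond astrophysical photon energies.

Equations (6)–(14) are results at order $\alpha$. Higher orders in $\alpha$ can exceed Eq. (10) at very low energy, and may be enhanced by logarithms at very high energy. We have not included gravitational back-reaction or wavefront curvature. Vector and longitudinal GW modes are not of the form (1) and remain to be treated.

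*Data availability.*—All results are analytic, and no data were generated.

---

## Supplemental Material

### A. Light-front Hamiltonian and one-loop amplitude

Write $\mathcal H=\mathbf x\cdot H\mathbf x$. The metric (1) has $\sqrt{-g}=1$ and the frame $(\partial_u+\frac12\mathcal H\partial_v,\ \partial_v,\ \partial_a)$. Its spin connection lies along $du$ and is proportional to $\gamma^u\gamma^a$. It drops out of the Dirac operator because $(\gamma^u)^2=0$.

In the gauge $A_v=0$, the QED Lagrangian is therefore the flat one plus $\frac12\mathcal H\,T_{vv}$, exactly. Here $T_{vv}$ is the free light-front momentum density, made of $(\partial_vA_a)^2$ and the fermion bilinear with $\gamma^u\partial_v$. It contains no charge, no $u$ derivative and no constrained field. The constraints and vertices are thus those of flat space, and the Hamiltonian gains only the term $-\frac12\sum_ip_i\mathcal H(\mathbf x_i)$. This is the known correspondence between plane waves and oscillators [15].

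In flat space $P^-=(\mathbf P^2+\mathcal M^2)/2p$, where $\mathcal M^2$ commutes with $\mathbf X$ and $\mathbf P$ [16]. Equation (3) then follows from $\sum_ip_i\mathbf r_i=0$.

Consider a pair with separation $\mathbf r$, relative momentum $\mathbf q$ and reduced momentum $\mu=pz(1-z)$. Its internal Hamiltonian is

$$
M+\frac{\mathbf q^2}{2\mu}-\frac\mu2\,\mathbf r\cdot H\mathbf r .
$$

Normalize pair states with the measure $dz\,d^2q/(2\pi)^2$. The standard light-front vertex [16,17] from photon helicity $\sigma$ to fermion helicities $(\eta/2,-\eta/2)$ is, up to a phase independent of $\sigma$,

$$
V_{\sigma\eta}=\frac{\sqrt\alpha}{2pz(1-z)}\,(2z-1+\sigma\eta)\;\mathbf q\cdot\mathbf e_\sigma . \tag{A1}
$$

The remaining vertex, proportional to $m$, couples $\sigma$ only to $(\sigma/2,\sigma/2)$ and cannot contribute to a reversal. Instantaneous terms and counterterms are rotation invariant, so they are diagonal in helicity. For the reversal we need

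$$
\sum_{\eta=\pm1}(2z-1+\eta)(2z-1-\eta)=-8z(1-z).
$$

The pair propagator is that of a time-dependent oscillator:

$$
K(\mathbf r,\mathbf r')=\frac{\mu\,e^{-iMt}}{2\pi i\sqrt{\det B}}\,\exp\!\big[-i\mu\,\mathbf r'\cdot B^{-1}\mathbf r+\cdots\big].
$$

The omitted terms are quadratic in $\mathbf r$ alone or in $\mathbf r'$ alone. Each vertex (A1) differentiates $K$ once at the origin. Since $\mathbf e_-^*=\mathbf e_+$, the required matrix element is

$$
(\mathbf e_+\!\cdot\nabla)(\mathbf e_+\!\cdot\nabla')K\big|_{0}=-\frac{\mu^2e^{-iMt}}{2\pi}\,\frac{\mathbf e_+\cdot B^{-1}\mathbf e_+}{\sqrt{\det B}}=\frac{\mu^2}{2\pi}\,e^{-iMt}F .
$$

The last step uses $B^{-1}=(\operatorname{tr}B-B)/\det B$ and $\mathbf e_+\cdot\mathbf e_+=0$. Second-order perturbation theory gives

$$
S=-\int_0^1dz\,\frac{\alpha\,[-8z(1-z)]}{4p^2z^2(1-z)^2}\,\frac{\mu^2}{2\pi}\iint_{u>u'}du\,du'\,e^{-iMt}F ,
$$

which is Eq. (6). There is no ultraviolet divergence, because $F\to\psi/6$ as $t\to0$.

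Outside the wave the pair Hamiltonian is $\mathcal K=M+\mathbf q^2/2\mu>0$, and

$$
\int_0^\infty du\,e^{-iu(\mathcal K-i0)}=-i\int_0^\infty ds\,e^{-s\mathcal K}.
$$

The exterior integrals in Eq. (6) can therefore be taken along $u=T-is$ and $u'=is'$, with $s,s'\ge0$. This fixes the prescription at the caustics of a weak wave. On these contours $|e^{-iMt}|\le1$. When both times lie on the same side of the wave, $b=0$.

### B. Three-graviton amplitude

On $\zeta=x^1+ix^2$ the matrices act as $H\zeta=\psi\bar\zeta$ and $B\zeta=a\zeta+b\bar\zeta$. Hence

$$
\ddot a=\psi\bar b,\qquad \ddot b=\psi\bar a,\qquad \det B=a\bar a-b\bar b . \tag{B1}
$$

Thus $a=t+a^{(2)}+\cdots$ is even in the wave amplitude and $b=b^{(1)}+b^{(3)}+\cdots$ is odd. Expanding $F$,

$$
F^{(3)}=\frac{b^{(3)}}{t^3}-\frac{3b^{(1)}\big(a^{(2)}+\bar a^{(2)}\big)}{2t^4}+\frac{3\big(b^{(1)}\big)^2\,\bar b^{(1)}}{2t^5}. \tag{B2}
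$$

The integral over $u'$ at fixed $t$ selects zero total frequency. We therefore insert $h/2=g_1e^{xu}+g_2e^{yu}$ and $\bar h/2=g_3e^{wu}$, with $(x,y,w)=-i(\nu_1,\nu_2,\nu_3)$ and $x+y+w=0$. Let $\mathcal F(t)$ be the coefficient of $g_1g_2g_3$ in $F^{(3)}$. It does not depend on $u'$, so we set $u'=0$.

In Laplace space, with variable $\ell$, each iteration of Eq. (B1) with a mode $e^{\lambda u}$ shifts $\ell\to\ell-\lambda$ and multiplies by $\lambda^2/\ell^2$. The transforms needed are:

- for $b^{(1)}$ and $\bar b^{(1)}$: $\ \lambda^2/[\ell^2(\ell-\lambda)^2]$;
- for the $g_1g_3$ part of $a^{(2)}+\bar a^{(2)}$: $\ x^2w^2/[\ell^2(\ell-x)^2(\ell+y)^2]+(x\leftrightarrow w)$;
- for $b^{(3)}$: $\ x^2y^2w^2/[\ell^4(\ell-x)^2(\ell+y)^2]+(x\leftrightarrow y)$.

Their inverses are, respectively,

$$
\begin{aligned}
\beta_\lambda&=(t-2/\lambda)e^{\lambda t}+t+2/\lambda,\\
\Gamma_{xw}&=\Big(t-\frac2x+\frac2w\Big)e^{xt}+\Big(t-\frac2w+\frac2x\Big)e^{wt}+d_y(t)-e^{-yt}d_y(-t),\\
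b^{(3)}&=\Big[\frac{y^2}{x^2}\Big(t-\frac4x+\frac2w\Big)e^{xt}+\frac{x^2}{y^2}\Big(t+\frac4y-\frac2w\Big)e^{-yt}+(x\leftrightarrow y)\Big]+\frac{w^2t^3}{3}+ct .
\end{aligned}
$$

Here $d_y(t)=(1-2xw/y^2)\,t+4/y+4xw/y^3-2y/(xw)$, and the constant $c$ will not be needed. Equation (B2) gives

$$
\mathcal F=\frac{b^{(3)}}{t^3}-\frac{3(\beta_y\Gamma_{xw}+\beta_x\Gamma_{yw})}{2t^4}+\frac{3\beta_x\beta_y\beta_w}{t^5}.
$$

The function $\mathcal F$ is entire and vanishes at $t=0$. It is even, because $B(u',u)=-B(u,u')^{\mathsf T}$. It therefore has the form

$$
\mathcal F=P_0(t)+\sum_{\lambda=x,y,w}\big[P_\lambda(t)e^{\lambda t}+P_\lambda(-t)e^{-\lambda t}\big],
$$

where the $P$'s are polynomials in $1/t$. Collecting terms,

$$
\begin{aligned}
P_x={}&\frac{y(y+3w)}{x^2t^2}+\frac1{t^3}\Big[\frac{2y^2}{x^2w}-\frac{4y(y+3w)}{x^3}-\frac6x\Big]\\
&+\frac6{t^4}\Big[\frac1{xy}+\frac2{yw}+\frac2{x^2}+\frac{2yw}{x^4}\Big]-\frac{24}{xyw\,t^5},\\
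P_w={}&\frac6{xy\,t^4}-\frac{24}{xyw\,t^5},
\end{aligned}
$$

and $P_y$ follows from $P_x$ by $x\leftrightarrow y$.

Write $P_\lambda=\sum_nP_\lambda^{(n)}t^{-n}$ and define

$$
\hat R_\lambda(\xi)=\sum_nP^{(n)}_\lambda\,\frac{\lambda^n(1-\xi)^{n-1}}{(n-1)!}.
$$

Integration by parts shows that $\int_0^1\hat R_\lambda e^{\xi\lambda t}d\xi$ equals $P_\lambda e^{\lambda t}$ plus a polynomial in $1/t$. Hence the difference

$$
\mathcal F-2\sum_\lambda\int_0^1\hat R_\lambda(\cosh\xi\lambda t-1)\,d\xi
$$

is a polynomial in $1/t$. It is also entire and vanishes at $t=0$, so it is zero.

Inserting the coefficients above, the $\hat R_\lambda$ are the expressions (9) with $(\nu_1,\nu_2,\nu_3)$ replaced by $(x,y,w)$. These are homogeneous of degree two, so

$$
\mathcal F(t)=2\sum_j\int_0^1R_j(\xi)\,(1-\cos\xi\nu_jt)\,d\xi . \tag{B3}
$$

The poles of the individual $R_j$ cancel in the sum, since the Laplace transforms show that $\mathcal F$ is $\nu_1^2\nu_2^2\nu_3^2$ times a regular function. We now use

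$$
\int_0^\infty e^{-iMt}(1-\cos Et)\,dt=\frac{iE^2}{M\,[(M-i0)^2-E^2]} .
$$

Including the symmetry factor $1/2$ for modes 1 and 2, and the factor $1/8$ from $g=h/2$, gives Eq. (8).

The polynomials (9) satisfy

$$
\sum_j\int_0^1R_j\,d\xi=-\frac{\nu_3^2}6,\qquad \sum_j\nu_j^2\int_0^1\xi^2R_j\,d\xi=0,\qquad \sum_j\nu_j^4\int_0^1\xi^4R_j\,d\xi=\frac{\nu_1^2\nu_2^2\nu_3^2}{14}.
$$

The last two identities give Eq. (10), using $\int_0^1z^6(1-z)^6dz=1/12012$.

These identities also provide two checks. For constant $\psi=k^2$, one has $B=k^{-1}\operatorname{diag}(\sinh kt,\sin kt)$ and $F=\psi/6+\psi^3t^4/336+\cdots$, in agreement with Eq. (B3). For $h_i=h_f=0$, the first identity gives the high-energy limit $S^{(3)}\to i\alpha\kappa\,\delta h/90\pi$, in agreement with the independent calculation below.

### C. Uniform formula for a weak burst

Choose units with $T=1$. All implied constants depend only on the profile. By Eq. (7), $F^{(1)}=b^{(1)}/t^3$ integrates to zero for every $M>0$. We may therefore replace $F$ by $F-F^{(1)}$ in Eq. (6). We use the contours of SM A.

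*At least one time inside the wave.* Let $u'=1-\tau$ and $u=1-is$, so that $t=\tau-is$. Then

$$
B=B(1,u')-is\,\partial_uB(1,u')=t\,[1+O(\epsilon\tau^2)].
$$

Since $F$ is analytic and odd in $\epsilon$, we have $F-F^{(1)}=O(\epsilon^3\tau^6|t|^{-2})$. Its integral is $O(\epsilon^3)$. The same bound holds for $u$ inside the wave and $u'=is'$. If both times are inside, $F-F^{(1)}=O(\epsilon^3t^4)$. These regions contribute $O(\epsilon^3)$ uniformly in $M$.

*Transfer matrix.* Let the burst map position and velocity as $(\mathbf r,\dot{\mathbf r})\to(\mathsf A\mathbf r+\mathsf B\dot{\mathbf r},\ \mathsf C\mathbf r+\mathsf D\dot{\mathbf r})$. For $u=1-is$ and $u'=is'$,

$$
B=\mathsf B-is'\mathsf A-is\,\mathsf D-ss'\,\mathsf C . \tag{C1}
$$

Denote by subscripts $a$ and $b$ the coefficients of $\zeta$ and $\bar\zeta$, which are even and odd in $\epsilon$, respectively. The matrices $\mathsf A,\mathsf B,\mathsf D$ equal $1+O(\epsilon)$. At first order,

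$$
\mathsf A_b=-\mathsf D_b=(h_f-h_i)/2 .
$$

To find $\mathsf C$, solve Eq. (B1) with $a=1$ and $b=\dot a=\dot b=0$ at $u=0$. Then $b^{(1)}=(h-h_i)/2$ and $\ddot a^{(2)}=\ddot h(\bar h-\bar h_i)/4$. Integrating by parts,

$$
\begin{aligned}
\mathsf C_a&=\tfrac14\int\ddot h\,(\bar h-\bar h_i)\,du+O(\epsilon^4)=-\mathcal E+O(\epsilon^4),\\
\mathsf C_b&=\tfrac12\int\ddot h\,\bar a^{(2)}du+O(\epsilon^5)=\tfrac18\int(h-h_f)(h-h_i)\,\ddot{\bar h}\,du+O(\epsilon^5)\\
&=-\mathcal E\,\delta h+O(\epsilon^5).
\end{aligned} \tag{C2}
$$

*Both times outside the wave.* Here $t=1-i(s+s')$. Define

$$
L=t+\mathcal Ess',\qquad L_0=L-1 .
$$

Then $|L|$ is at least as large as each of $|t|$, $\mathcal Ess'$ and $|L_0|$. Because $\mathcal E$ is a positive constant times $\epsilon^2$, Eqs. (C1) and (C2) give $B=L\,[1+O(\epsilon)]$ everywhere in the quadrant $s,s'\ge0$. The trace of the correction is $O(\epsilon^2)$. In particular $\det B\ne0$, and

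$$
F=\frac{b^{(1)}+\mathcal E\,\delta h\,ss'}{L^3}+O\!\Big(\frac{\epsilon^3}{|L|^2}\Big),\qquad b^{(1)}=\mathsf B_b^{(1)}+\frac i2(h_f-h_i)(s-s') . \tag{C3}
$$

We bound four contributions in turn.

1. For $s'\ge s$ we have $|L|^2\ge1+s'^2(1+\mathcal E^2s^2)$, and so
$$
\int_s^\infty\frac{ds'}{|L|^2}\le\min\Big\{\frac\pi2,\ \frac1{s(1+\mathcal E^2s^2)}\Big\}.
$$
By symmetry, $\iint|L|^{-2}\,ds\,ds'=O(\ln\mathcal E^{-1})$. The remainder in Eq. (C3) contributes $O(\epsilon^3\ln\epsilon^{-1})$.

2. In $b^{(1)}(L^{-3}-t^{-3})$, the term proportional to $s-s'$ integrates to zero by antisymmetry. For the other term we use
$$
|L^{-3}-t^{-3}|\le3|t|^{-3}\min\{1,\mathcal E|t|\},
$$
whose integral is $O(\mathcal E\ln\mathcal E^{-1})$. Since $\mathsf B_b^{(1)}=O(\epsilon)$, this also contributes $O(\epsilon^3\ln\epsilon^{-1})$.

3. In the term $\mathcal E\,\delta h\,ss'/L^3$ we replace $L$ by $L_0$. We have
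$$
ss'\,|L^{-3}-L_0^{-3}|\le\frac3{|L||L_0|}.
$$
The right side has a bounded integral over $s+s'\le1$, and is at most $6|L|^{-2}$ elsewhere. The error is again $O(\epsilon^3\ln\epsilon^{-1})$.

4. In the same term we replace $e^{-iMt}=e^{-iM}e^{-M(s+s')}$ by $e^{-M(s+s')}$. Since $|e^{-iM}-1|\le M$ and $|L_0|\ge s+s'$, the error is at most
$$
M\mathcal E|\delta h|\iint\frac{ss'\,e^{-M(s+s')}}{(s+s')^3}\,ds\,ds'=\frac{\mathcal E|\delta h|}6=O(\epsilon^3).
$$

All four bounds are independent of $M$. The contour measure is $-ds\,ds'$, so the double integral in Eq. (6) equals $\delta h\,I+O(\epsilon^3\ln\epsilon^{-1})$, with

$$
I=\iint\frac{i\mathcal E\,ss'\,e^{-M(s+s')}}{(s+s'+i\mathcal Ess')^3}\,ds\,ds'=\iint\frac{i\mathcal E\,e^{-M/k-M/k'}}{(k+k'+i\mathcal E)^3}\,dk\,dk' , \tag{C4}
$$

where $k=1/s$ and $k'=1/s'$. This is a thin-lens integral, of the type that arises for a shock wave [10]. To evaluate it we use

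$$
Z^{-3}=\tfrac12\int_0^\infty\tau^2e^{-\tau Z}d\tau,\qquad \int_0^\infty e^{-\tau k-M/k}dk=\frac{\rho K_1(\rho)}{\tau},\qquad \rho=2\sqrt{M\tau}.
$$

Integrating by parts with $(\rho K_1)'=-\rho K_0$ gives

$$
I=\frac{i\mathcal E}2\int_0^\infty\rho^2K_1^2\,e^{-i\mathcal E\tau}d\tau=\frac12-\int_0^\infty\rho^2K_0K_1\,e^{-i\mathcal E\rho^2/4M}d\rho .
$$

The integral over $z$ now yields Eqs. (12) and (13).

The weight $12z(1-z)\rho^2K_0K_1$ is positive and has unit integral. Hence $|1-\Phi|\le1$, and $\Phi\to1$ by the Riemann–Lebesgue lemma. Under this weight the mean of $z(1-z)$ is $1/5$ and the mean of $\rho^2$ is $4/3$, which gives $\Phi\simeq2i\kappa/15$.

If we add to $\psi$ a term of order $\epsilon^3$ supported in the wave, $\mathsf C_b$ shifts by its integral. All other changes lie within the bounds above. This gives the replacement of $\delta h$ stated in the main text.

### D. Breathing mode

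Let $H=\frac12\ddot{\mathsf h}$, where $\mathsf h\zeta=h_b\zeta+h\bar\zeta$ and $h_b$ is real and constant outside the burst. SM A did not use $\operatorname{tr}H=0$, so Eq. (6) holds. Integration by parts gives

$$
\mathsf C=-Q+O(\epsilon^3),\qquad Q=\tfrac14\int\dot{\mathsf h}^2du,\qquad Q\zeta=\mathcal E'(\zeta+\gamma\bar\zeta),
$$

with $\mathcal E'=\frac14\int(\dot h_b^2+|\dot h|^2)\,du$. The eigenvalues $q_\pm=\mathcal E'(1\pm|\gamma|)$ of $Q$ are positive for $|\gamma|<1$. A second-order Ricci term, which a specific theory may add to $H$, only shifts $Q$ by a multiple of the identity.

The regions with a time inside the wave now contribute $O(\epsilon)$. In the exterior region, $B=(t+ss'Q)[1+O(\epsilon)]$. Define $L$ with $\mathcal E'$ in place of $\mathcal E$. Each eigenvalue of $t+ss'Q$ is then comparable to $L$ in modulus, and $F$ differs from its value for the matrix $t+ss'Q$ by $O(\epsilon|L|^{-2})$. By step 1 of SM C, this contributes $O(\epsilon\ln\epsilon^{-1})$. By step 3, replacing $t$ by $-i(s+s')$ costs $O(\epsilon^2\ln\epsilon^{-1})$.

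The integrand is absolutely integrable at $M=0$, so the limit $p\to\infty$ may be taken inside. With $r=1/s+1/s'$, the double integral becomes

$$
i\mathcal E'\gamma\int_0^\infty\frac{r\,dr}{[(r+iq_+)(r+iq_-)]^{3/2}}=\frac{2\mathcal E'\gamma}{(\sqrt{q_+}+\sqrt{q_-})^2}=\frac{\gamma}{1+\sqrt{1-|\gamma|^2}} .
$$

Multiplying by $(\alpha/\pi)\int_0^1z(1-z)\,dz=\alpha/6\pi$ gives Eq. (14).
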